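\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\K}{\mathbf{K}}

\begin{document}
\begin{center}
\bf\Large An elementary proof of Dubinin's distortion theorem\\
for finite Blaschke products
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small\textbf{Abstract.} We give a short proof of Dubinin's sharp estimate for
the derivative of a finite Blaschke product with bounded critical values.
Symmetrization of condensers on Riemann surfaces is replaced by a direct
comparison of the moduli of the zeros.
\end{quote}

\section{Introduction}

A bound on the critical values of a polynomial restricts the size of its
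derivative. The best known example is the theorem of Eremenko and Lempert
\cite{EL}, which settled a problem of Erd\H{o}s: if $P$ is monic of degree $n$
and the set $\{|P|\leqslant1\}$ is connected, then
$|P'|\leqslant 2^{1/n-1}n^2$ on this set. Related results can be found in
\cite{D4,E}. Dubinin obtained a pointwise refinement (see \cite[(1.1)]{D} and
the reference given there). Namely, a polynomial $P(z)=c_nz^n+\dots+c_0$ of
degree $n\geqslant2$ with no critical value of modulus greater than $1$
satisfies
\begin{equation}\label{poly}
|P'(z)|\leqslant 2^{(1-n)/n}|c_n|^{1/n}\,T_n'(x),\qquad z\in\mathbb C,
\end{equation}
where $T_n$ is the Chebyshev polynomial and $x\geqslant\cos(\pi/(2n))$ solves
$T_n(x)=|P(z)|$. In \cite{D} he found the counterpart of \eqref{poly} for the
Blaschke products
\begin{equation}\label{bl}
f(z)=\alpha\prod_{j=1}^n\frac{z-a_j}{1-\overline a_jz},\qquad
|\alpha|=1,\quad |a_j|<1,
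\end{equation}
in the disk $U=\{z:|z|<1\}$. The aim of this note is to prove that result by
elementary means. For other estimates involving the critical values of such
products, see \cite{D21,NZ}.

The extremal function is the Chebyshev--Blaschke product \cite{NT}, in the
normalization of \cite{D}. Given $n\geqslant2$ and $0<\lambda<1$, put
$\tau=\lambda^{-2}$ and define $\varkappa,k\in(0,1)$ by
$$
\sqrt\varkappa=\frac{1-\lambda}{1+\lambda},\qquad
\frac{\K'(k)}{\K(k)}=n\,\frac{\K'(\varkappa)}{\K(\varkappa)},
$$
where $\K,\K'$ denote the complete elliptic integrals of the first kind. The
Zolotarev fraction $Z$ is determined by the identity
\begin{equation}\label{zol}
Z(\sn(u;k))=\sn\bigl(u\K(\varkappa)/\K(k);\varkappa\bigr),
\end{equation}
and we set
$$
B(z)=B_{n\tau}(z)=\Phi\Bigl(Z\Bigl(\frac{z-1}{z+1}\Bigr)\Bigr),\qquad
\Phi(v)=\frac{1+v\sqrt\varkappa}{1-v\sqrt\varkappa}.
$$
As we check in Section 2, $B$ is a Blaschke product of degree $n$ with real
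zeros, and it increases from $0$ to $1$ on $[b,1]$, where $b$ is its largest
zero.\footnote{In \cite{D} this interval is written as
$[(1+\beta)/(1-\beta),1]$. There $\beta$ is to be read as the point
$(b-1)/(b+1)$, since Sections 2 and 4 of that paper require $B$ to map the
interval onto $[0,1]$.}

\begin{theorem}[Dubinin \cite{D}]\label{main}
Suppose that the critical values in $U$ of a Blaschke product $f$ of degree
$n\geqslant2$ have modulus at most $\lambda$, $0<\lambda<1$. Let $z\in U$, and
let $x\in[b,1)$ be the solution of $B(x)=|f(z)|$. Then
\begin{equation}\label{ineq}
(1-|z|^2)|f'(z)|\leqslant(1-x^2)B'(x).
\end{equation}
If $\varphi$ is an automorphism of $U$ with $\varphi(z)\in[b,1)$, then
$f=B\circ\varphi$ satisfies the hypothesis and gives equality in \eqref{ineq}.
\end{theorem}

The proof in \cite{D}, the only one known to us, rests on the symmetrization
theorem for condensers on Riemann surfaces \cite{DS} and on the asymptotics of
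capacities. Ours uses a winding number and two summations by parts. In
Section 3 we compare the moduli of the zeros of $f$ with those of the extremal
function, and in Section 4 we deduce Theorem \ref{main} from the convexity of
$\sinh$. Section 5 contains some consequences, among them \eqref{poly}.

The closest earlier argument is that of Eremenko and Lempert \cite{EL}, to whom
we owe the idea of replacing the zeros by their moduli and using the
connectedness of the lemniscate. They go on to identify an extremal polynomial
by a variation. Here that step is replaced by the direct comparison in
Lemma \ref{major}. The way we combine tangent lines with summation by parts is
taken from the usual proof of Karamata's inequality \cite{Ka}.

\section{The Zolotarev fraction}

We need only the following classical properties of $B$ (cf.\ \cite{A,NT}).

\begin{lemma}\label{B}
The function $B$ is a Blaschke product of degree $n$ whose critical values in
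$U$ have modulus $\lambda$. Its zeros are real and simple, and $|B|$ takes the
value $\lambda$ between any two consecutive zeros. On $[b,1]$ the function $B$
increases from $0$ to $1$.
\end{lemma}

\begin{proof}
The right side of \eqref{zol} has the periods $4\K(k)$ and $2i\K'(k)/n$ and is
invariant under $u\mapsto2\K(k)-u$. Hence it is a rational function of
$\sn(u;k)$, and a count of poles shows that $Z$ has degree $n$. Being real and
odd, $Z$ preserves the imaginary axis. Thus $B$ is a real rational function of
degree $n$ with $|B|=1$ on $\partial U$.

Let $u=-\K(k)+iy\K'(k)$, $0\leqslant y\leqslant1$. Then $\sn(u;k)$ decreases
from $-1$ to $-1/k$, while the right side of \eqref{zol} equals
$-1/\dn(ny\K'(\varkappa);\sqrt{1-\varkappa^2})$ and runs $n$ times between $-1$
and $-1/\varkappa$. Since $\Phi(-1)=\lambda$ and $\Phi(-1/\varkappa)=-\lambda$,
there are points $0=x_0>x_1>\dots>x_n>-1$ with
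$$
B(x_j)=(-1)^j\lambda,\qquad |B|\leqslant\lambda\ \text{ on }[x_n,0].
$$
So $B$ has a zero in each of the $n$ intervals $(x_j,x_{j-1})$. These are all
its zeros, and therefore $B$ is a Blaschke product. The local extrema
$x_1,\dots,x_{n-1}$ and their reflections in $\partial U$ exhaust its $2n-2$
critical points. In particular $B'\ne0$ on $[b,1]$, and the last assertion
follows from $B(0)=\lambda>0$.
\end{proof}

\section{Comparison of the zeros}

In this section $f$ satisfies the hypothesis of Theorem \ref{main}. The
condition on the critical values is used only through the following standard
fact, which expresses the connectedness of the set $\{|f|\leqslant\lambda\}$.

\begin{lemma}\label{circle}
If $|f|>\lambda$ on a circle $|z|=r<1$, then the number $m$ of zeros of $f$
inside it is $0$ or $n$.
\end{lemma}

\begin{proof}
Since $f'\neq0$ on $\partial U$, the map $f$ is an unramified covering over the
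ring $\lambda<|w|\leqslant1$. The image of our circle lies in this ring and
winds $m$ times about $0$. Push it radially onto $|w|=1$ and lift the homotopy.
We obtain a closed curve $\gamma$ on $\partial U$ such that $f\circ\gamma$
winds $m$ times about $0$. But $f:\partial U\to\partial U$ has degree $n$, so
$m$ is a multiple of $n$.
\end{proof}

Now let $g$ be a Blaschke product of degree $n$ with simple zeros
$e^{-s_1}<\dots<e^{-s_n}$ in $(0,1)$, such that $|g|$ takes the value $\lambda$
between any two consecutive zeros. Assume that $|f(0)|=|g(0)|$. Order the zeros
of $f$ so that $|a_j|=e^{-t_j}$ with $t_1\geqslant\dots\geqslant t_n>0$, and put
$$
D_j=\sum_{i=1}^j(t_i-s_i),\qquad 0\leqslant j\leqslant n.
$$
We have $D_0=0$, and $D_n=0$ because $|f(0)|=|g(0)|$. Hence, for any numbers
$p_1,\dots,p_n$,
\begin{equation}\label{abel}
\sum_{j=1}^np_j(t_j-s_j)=\sum_{j=1}^{n-1}(p_j-p_{j+1})D_j.
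\end{equation}

\begin{lemma}\label{major}
$D_j\leqslant0$ for all $j$.
\end{lemma}

\begin{proof}
Suppose that $D_m=\max_jD_j>0$. Then $0<m<n$, and the inequalities
$D_m\geqslant D_{m\pm1}$ give
$$
t_{m+1}\leqslant s_{m+1}<s_m\leqslant t_m.
$$
Choose $c\in(s_{m+1},s_m)$ with $|g(e^{-c})|=\lambda$. Both $t_j$ and $s_j$ are
greater than $c$ for $j\leqslant m$, and both are less than $c$ for $j>m$. In
particular, exactly $m$ zeros of $f$ lie inside the circle $|z|=e^{-c}$. We
shall show that $|f|>\lambda$ on this circle, contrary to Lemma \ref{circle}.

For $t>0$, $t\ne c$, let
$$
h(t)=\log\frac{|e^{-c}-e^{-t}|}{1-e^{-c-t}},\qquad\text{so that}\qquad
h'(t)=\frac{\sinh c}{\cosh t-\cosh c}.
$$
The derivative is negative and decreasing on $(0,c)$, and positive and
decreasing on $(c,\infty)$. Thus $h$ is concave on each of these intervals, and
the numbers $p_j=h'(t_j)$ satisfy
\begin{equation}\label{p}
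p_j\leqslant p_{j+1}\ \text{ for }j\neq m,\qquad p_1>0>p_n.
\end{equation}
We have $\log\lambda=\sum h(s_j)$. On the other hand, the elementary inequality
$$
\left|\frac{z-a}{1-\overline az}\right|\geqslant
\frac{\bigl||z|-|a|\bigr|}{1-|a||z|},\qquad a,z\in U,
$$
gives $\log|f(z)|\geqslant\sum h(t_j)$ for $|z|=e^{-c}$. For such $z$ we use,
in turn, concavity, identity \eqref{abel}, and \eqref{p} together with
$D_j\leqslant D_m$:
\begin{align*}
\log\frac{|f(z)|}{\lambda}
&\geqslant\sum_{j=1}^n\bigl(h(t_j)-h(s_j)\bigr)
\geqslant\sum_{j=1}^np_j(t_j-s_j)
=\sum_{j=1}^{n-1}(p_j-p_{j+1})D_j\\
&\geqslant D_m\sum_{j=1}^{n-1}(p_j-p_{j+1})=D_m(p_1-p_n)>0.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main}}

Both sides of \eqref{ineq} are continuous in $z$, so we may assume that
$f(z)\ne0$, that is, $x>b$. Composing $f$ with an automorphism of $U$, we may
also assume that $z=0$. Put
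$$
g(\zeta)=B\Bigl(\frac{x-\zeta}{1-x\zeta}\Bigr).
$$
All zeros of $B$ lie to the left of $x$, so those of $g$ lie in $(0,1)$.
Moreover, $g(0)=|f(0)|$ and $|g'(0)|=(1-x^2)B'(x)$. By Lemma \ref{B}, the
function $g$ satisfies the assumptions of Section 3, whose notation we keep.
It remains to prove that $|f'(0)|\leqslant|g'(0)|$.

Logarithmic differentiation of \eqref{bl} gives
\begin{equation}\label{log}
\left|\frac{f'(0)}{f(0)}\right|
=\Biggl|\sum_{j=1}^n\frac{1-|a_j|^2}{a_j}\Biggr|
\leqslant2\sum_{j=1}^n\sinh t_j,\qquad
\left|\frac{g'(0)}{g(0)}\right|=2\sum_{j=1}^n\sinh s_j.
\end{equation}
By the convexity of $\sinh$ on $(0,\infty)$, identity \eqref{abel} and
Lemma \ref{major},
\begin{equation}\label{conv}
\begin{split}
\sum_{j=1}^n(\sinh t_j-\sinh s_j)
&\leqslant\sum_{j=1}^n(t_j-s_j)\cosh t_j\\
&=\sum_{j=1}^{n-1}(\cosh t_j-\cosh t_{j+1})D_j\leqslant0.
\end{split}
\end{equation}
This proves \eqref{ineq}.

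If $f=B\circ\varphi$ with $\varphi(z)\in[b,1)$, then the critical values of $f$
have modulus $\lambda$ by Lemma \ref{B}, and $x=\varphi(z)$. Equality in
\eqref{ineq} follows from the identity $(1-|z|^2)|\varphi'(z)|=1-x^2$.\qed

\section{Corollaries}

In invariant form, Lemma \ref{major} bounds from below the distances from a
point to the zeros of $f$. Let $b=b_1>\dots>b_n$ be the zeros of $B$.

\begin{corollary}
Let $f$, $z$ and $x$ be as in Theorem \ref{main}, with $f(z)\neq0$. For any $m$
of the zeros of $f$, say $a_1,\dots,a_m$, $1\leqslant m\leqslant n$, we have
$$
\prod_{j=1}^m\left|\frac{z-a_j}{1-\overline a_jz}\right|\geqslant
\prod_{j=1}^m\frac{x-b_j}{1-xb_j}.
$$
\end{corollary}

\begin{proof}
With the normalization of Section 4, the left side is at least
$e^{-t_1-\dots-t_m}$, and the right side equals $e^{-s_1-\dots-s_m}$.
\end{proof}

The proof also identifies the extremal functions at points other than the zeros.

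\begin{corollary}
If equality holds in \eqref{ineq} at a point $z$ with $f(z)\ne0$, then
$f=\alpha B\circ\varphi$, where $|\alpha|=1$ and $\varphi$ is an automorphism
of $U$ with $\varphi(z)=x$.
\end{corollary}

\begin{proof}
Again let $z=0$. Since $\sinh$ is strictly convex on $(0,\infty)$, equality in
\eqref{conv} forces $t_j=s_j$ for all $j$. Equality in \eqref{log} forces all
the $a_j$ to have the same argument $\theta$. Hence $f(\zeta)$ and
$g(e^{-i\theta}\zeta)$ have the same zeros.
\end{proof}

Finally, the same argument proves the polynomial inequality \eqref{poly}. By
continuity and a linear change of variable, we may take $z=0$, $P(0)\ne0$ and
$|c_n|=2^{n-1}$. Use $P$ in place of $f$, with $\lambda=1$ and
$g(\zeta)=T_n(x-\zeta)$. The numbers $t_j,s_j$ may now have either sign. In
Lemma \ref{circle}, allow any radius $r$ and push the image curve onto a circle
$|w|=R$ so large that the lifted curve winds equally often about all the zeros
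of $P$. In Lemma \ref{major}, take $h(t)=\log|e^{-c}-e^{-t}|$. The leading
coefficients of $P$ and $g$ have the same modulus and cancel, and
$h'(t)=1/(e^{t-c}-1)$ has the same sign and monotonicity properties as before.
In \eqref{log} and \eqref{conv}, replace $2\sinh t$ by the convex function
$e^t$. The result is $|P'(0)|\leqslant T_n'(x)$, which is \eqref{poly}.

\end{document}
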